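# A short proof of the existence of flat horizontal mean curvature flow in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesaroni, Novaga and Pozzi proved that the Almgren–Taylor–Wang scheme in the Heisenberg group, started from any bounded set of finite horizontal perimeter, subconverges to a flow of bounded sets that is 1/2-Hölder continuous in $L^1$. We give a short, self-contained proof. Boundedness follows by comparing a minimizer with its image under a half-turn. The Hölder estimate follows by comparing the characteristic function of a minimizer with its averages over balls. The proof needs no calibration, $L^\infty$ displacement bound, perimeter density estimate, relative isoperimetric inequality or covering of the boundary.

## 1. The theorem

### Setting

The Heisenberg group is $\mathbb H=\mathbb R^2\times\mathbb R$ with the product
$$(\zeta,z)(\zeta',z')=\big(\zeta+\zeta',\ z+z'+\tfrac12\det(\zeta,\zeta')\big).$$
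For $\zeta=(x,y)$, put $X=\partial_x-\frac y2\partial_z$, $Y=\partial_y+\frac x2\partial_z$ and $\nabla u=(Xu,Yu)$. Let $d$ be the associated Carnot–Carathéodory distance, with open balls $B(p,r)$. For $u\in L^1_{\rm loc}$ and measurable $F$, set
$$V(u)=\sup\Big\{\int u\,(X\phi_1+Y\phi_2):\ \phi\in C^1_c(\mathbb H;\mathbb R^2),\ |\phi|\le1\Big\},\qquad P(F)=V(\chi_F).$$
By definition, $V$ is convex and lower semicontinuous in $L^1_{\rm loc}$, and $P(F^c)=P(F)$. Also $V(u)=\int|\nabla u|$ when $\nabla u\in L^1_{\rm loc}$.

We use only the following background on $\mathbb H$ (see [4] and [11, Ch. 1]).

* The distance $d$ is a left-invariant length distance. It has the same open sets and bounded sets as the Euclidean distance.
* Lebesgue measure is invariant under left and right translations, and $|B(p,r)|=\omega r^4$ for a constant $\omega>0$. In particular spheres are null, and Lebesgue's density theorem holds for these balls.
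* Left translations preserve distance, volume and perimeter. So do the automorphisms $\Phi_O(\zeta,z)=(O\zeta,(\det O)z)$, for $O$ an orthogonal $2\times2$ matrix. We call compositions of these maps *symmetries*.

As in [5], a measurable set $F$ is represented by its set of points of density one. Its signed distance is
$$d_F=\operatorname{dist}(\cdot,F)-\operatorname{dist}(\cdot,F^c),\qquad d_\emptyset=+\infty .$$
If $F$ is bounded and nonempty, then $\{d_F=0\}=\partial F$, and $d_F$ is 1-Lipschitz because $d$ is a length distance. By the choice of representative,
$$|d_F(p)|<\ell\quad\Longrightarrow\quad |B(p,\ell)\cap F|>0\ \text{ and }\ |B(p,\ell)\setminus F|>0. \tag{1}$$

Let $E$ be bounded with $P(E)<\infty$, and let $h>0$. An *$h$-step from $E$* is a minimizer, among all measurable sets, of
$$J(F)=P(F)+\frac1h\int_F d_E .$$
The only step from $\emptyset$ is $\emptyset$. A *discrete flow from $E$* is a map $E_h(t)=E_{\lfloor t/h\rfloor}$, where $E_0=E$ and each $E_{k+1}$ is an $h$-step from $E_k$. Finally, put
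$$K_R=\{(\zeta,z):|\zeta|\le R,\ |z|\le R\}.$$

**Theorem.** *Let $E\subset K_R$ have finite perimeter. Discrete flows from $E$ exist for every $h>0$. However they are chosen, every sequence of time steps tending to $0$ has a subsequence $h_n$ such that $E_{h_n}(t)$ converges in $L^1(\mathbb H)$ to a set $E(t)$ for every $t\ge0$. The limit satisfies $E(0)=E$, $E(t)\subset K_R$, $P(E(t))\le P(E)$, and*
$$|E(t)\triangle E(s)|\le 10^6\,P(E)\,|t-s|^{1/2}\qquad\text{for all } s,t>0. \tag{2}$$
*If $|\partial E|=0$, then (2) holds for all $s,t\ge0$.*

This contains the main theorem of Cesaroni, Novaga and Pozzi [5, §4.4]. That theorem is stated for flows that always select the largest, or always the smallest, step, and for $|t-s|<1$. Section 6 checks that these selections and their conventions are covered.

### Previous work and what is new

The scheme and the Euclidean theorem are due to Almgren, Taylor and Wang [1] and to Luckhaus and Sturzenhecker [15]. The standard proof of the Hölder estimate is that of [15]. It is followed, with variations, in [3, 7, 12, 16] and recalled in [9]. The only proof in $\mathbb H$ that I know is that of [5]. It adapts the same argument and adds a calibration, singular along an axis, to keep the sets bounded.

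The contribution here is the proof, which makes three replacements.

| Task | Proof in [5] | This paper |
|---|---|---|
| Keep the sets bounded | Curvature of Pansu spheres, foliation by dilations, calibration with cut-offs | A step is disjoint from its image under a half-turn (Proposition 2) |
| Control the term $d_E/h$ | The bound $\sup_{E\triangle F}\lvert d_E\rvert\le C\sqrt h$, proved by a preliminary round of density estimates | Chebyshev's inequality discards the bad points |
| Bound the volume near $\partial F$ | Two-sided volume density, relative isoperimetry in Carnot–Carathéodory balls, perimeter density, covering | One volume bound at each point, integrated over the point (Proposition 3) |

The second and third replacements work together. At a point $p$ near $\partial F$, we estimate only the phase ($F$ or $F^c$) that does *not* contain $p$. This requires a bound on $d_E(p)$ from one side only. That bound can fail only if $p\in E\triangle F$, and such points are controlled by the drop in perimeter.

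The other ingredients are classical, and we prove them as well. Section 2 contains standard $BV$ facts [2, 10, 14], with the isoperimetric inequality derived as by Coulhon and Saloff-Coste [8]. The disjointness in Proposition 2 is the usual discrete comparison principle (cf. [6]), applied in the spirit of Alexandrov reflection. The differential inequality in Proposition 3 is De Giorgi's. Convolution estimates play a related role for the thresholding scheme [13]. The summation in Section 5 is that of [15], and the initial time is treated as in [9, §2.1]. No result of [5] is used.

## 2. Standard facts about perimeter

Write $\theta^F_r(p)=|F\cap B(p,r)|/(\omega r^4)$ for the average of $\chi_F$ over $B(p,r)$.

**Lemma 1.** *Let $F$ and $G$ have finite perimeter, but not necessarily finite volume.*

**(a)** $P(F\setminus G)+P(G\setminus F)\le P(F)+P(G)$.

**(b)** $\int|\theta^F_r-\chi_F|\le rP(F)$ *for every $r>0$.*

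**(c)** *Fix $p$, and put $B_r=B(p,r)$ and $m(r)=|F\cap B_r|$. For a.e. $r>0$,*
$$P(F\cap B_r)+P(F\setminus B_r)\le P(F)+2m'(r).$$

*Proof.* Let $\varphi_n\ge0$ be a smooth approximate identity, and put $u_n(p)=\int\varphi_n(q)\chi_F(qp)\,dq$. Then $u_n$ is smooth, $0\le u_n\le1$, and $u_n\to\chi_F$ in $L^1_{\rm loc}$. Since $u_n$ is an average of left translates of $\chi_F$, we have $\int|\nabla u_n|\le P(F)$. Define $v_n$ from $G$ in the same way.

(a) We have
$$V((u_n-v_n)_+)+V((v_n-u_n)_+)\le\int|\nabla(u_n-v_n)|\le P(F)+P(G).$$
Let $n\to\infty$ and use lower semicontinuity.

(b) Join $0$ to $q\in B(0,r)$ by a unit-speed horizontal curve $\gamma$ of length $L<r$. Then
$$|u_n(pq)-u_n(p)|\le\int_0^L|\nabla u_n|(p\gamma(t))\,dt .$$
Integrate in $p$, use right invariance of volume, and let $n\to\infty$. This gives $\int|\chi_F(pq)-\chi_F(p)|\,dp\le rP(F)$. Now average over $q\in B(0,r)$.

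(c) Let $\eta$ equal $1$ on $B_r$ and $0$ outside $B_{r+\varepsilon}$, and be affine in $d(p,\cdot)$ in between. Its difference quotients along the flows of $aX+bY$, $a^2+b^2=1$, are bounded by $1/\varepsilon$. Hence $|\nabla\eta|\le\varepsilon^{-1}\chi_{B_{r+\varepsilon}\setminus B_r}$ a.e. By the product rule,
$$V(\eta u_n)+V((1-\eta)u_n)\le P(F)+\frac2\varepsilon\int_{B_{r+\varepsilon}\setminus B_r}u_n .$$
Let $n\to\infty$ and then $\varepsilon\to0$, at any $r$ where the monotone function $m$ is differentiable. ∎

Part (b) has two immediate consequences.

**Isoperimetry.** If $0<|G|<\infty$, then
$$|G|\le\rho\,P(G),\qquad\text{where }\ \omega\rho^4=2|G|. \tag{3}$$
Indeed, $\theta^G_\rho\le\frac12$ everywhere, and $\int\theta_\rho^G=|G|$ by Fubini. So $\int|\theta^G_\rho-\chi_G|=2\int_G(1-\theta^G_\rho)\ge|G|$.

**Compactness.** A family of sets with bounded perimeters is precompact in $L^1_{\rm loc}$. Indeed, $0\le\theta^F_r\le1$ and
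$$|\theta_r^F(p)-\theta_r^F(q)|\le(1+d(p,q)/r)^4-1 .$$
For fixed $r$, the functions $\theta^F_r$ are therefore precompact in $L^1_{\rm loc}$ by Arzelà–Ascoli. By (b), they approximate $\chi_F$ in $L^1$ as $r\to0$, uniformly over the family.

## 3. Steps exist and stay in the cylinder

Let $E$ be bounded and nonempty, with $P(E)<\infty$. Up to a finite additive constant, $J(F)$ equals
$$P(F)+\frac1h\int_{E\triangle F}|d_E| .$$
This functional dominates $P(F)$, and it is lower semicontinuous in $L^1_{\rm loc}$ by Fatou's lemma. By compactness it has a minimizer.

Let $F$ be any minimizer. Comparison with $E$ gives $\int_{E\triangle F}|d_E|\le h(P(E)-P(F))$. Thus $P(F)\le P(E)$, the function $d_E$ is integrable on $F$, and
$$\big|\{p\in E\triangle F:\ |d_E(p)|\ge a\}\big|\le\frac ha\big(P(E)-P(F)\big)\qquad\text{for all }a>0. \tag{4}$$
Inequality (4) is trivially true for $E=\emptyset$ as well.

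**Proposition 2.** *If $E\subset K_R$, then every $h$-step $F$ from $E$ lies in $K_R$.*

*Proof.* We may assume $E\ne\emptyset$. Let $p=(\zeta_0,z_0)\notin K_R$. There is a symmetry $\sigma$ with
$$\sigma(p)=p,\qquad \sigma(K_R)\cap K_R=\emptyset .$$

* If $|\zeta_0|>R$, take $\sigma(q)=p\,\Phi_{-I}(p^{-1}q)$. It acts on the first component by $\zeta\mapsto2\zeta_0-\zeta$.
* If $|z_0|>R$, let $O$ be an orthogonal reflection of $\mathbb R^2$ that fixes $\zeta_0$. Take $\sigma(\zeta,z)=(0,2z_0)\,\Phi_O(\zeta,z)=(O\zeta,\,2z_0-z)$.

The set $F'=\sigma(F)$ is an $h$-step from $E'=\sigma(E)$. Comparing $F$ with $F\setminus F'$, and $F'$ with $F'\setminus F$, gives
$$P(F)+\frac1h\int_{F\cap F'}d_E\le P(F\setminus F'),\qquad P(F')+\frac1h\int_{F\cap F'}d_{E'}\le P(F'\setminus F).$$
Adding these and using Lemma 1(a), we get
$$\int_{F\cap F'}(d_E+d_{E'})\le0 .$$

The sets $E$ and $E'$ are a positive distance $\delta$ apart. Since $d_E$ is 1-Lipschitz and at least $\delta$ on $E'$, we have $d_E+d_{E'}\ge\delta$ outside $E'$. By symmetry the same holds outside $E$, and hence everywhere. Therefore $|F\cap F'|=0$.

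If $F$ had density one at $p=\sigma(p)$, so would $F'$, which is impossible. Thus $p\notin F$. ∎

## 4. The volume near the boundary of a step

Put $M=4\cdot22^4$, so that $M+1<10^6$.

**Proposition 3.** *If $F$ is an $h$-step from $E$ and $0<\ell\le\sqrt h$, then*
$$\big|\{|d_F|<\ell\}\big|\le M\ell\,P(E).$$

*Proof.* We may assume that $F$, and hence $E$, is nonempty. By (4), the set
$$S=\{p\in E\triangle F:\ |d_E(p)|\ge h/\ell\}$$
has volume at most $\ell(P(E)-P(F))$. We claim that
$$|\theta^F_{2\ell}(p)-\chi_F(p)|\ge\frac2M\qquad\text{whenever } |d_F(p)|<\ell\ \text{ and }\ p\notin S. \tag{5}$$
Granting this, Lemma 1(b) gives the proposition:
$$\big|\{|d_F|<\ell\}\big|\le|S|+\frac M2\int|\theta_{2\ell}^F-\chi_F|\le\ell\big(P(E)-P(F)\big)+M\ell P(F)\le M\ell P(E).$$

To prove (5), fix such a point $p$ and let $A$ be the phase that does not contain it:
$$(A,g)=\begin{cases}(F,\ d_E)&\text{if }p\notin F,\\ (F^c,\ -d_E)&\text{if }p\in F.\end{cases}$$
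In both cases $g(p)<0$ forces $p\in E\triangle F$. Since $p\notin S$, it follows that $g(p)>-h/\ell$. Writing $B_r=B(p,r)$ and using $\ell^2\le h$, we obtain
$$g\ge-\frac h\ell-2\ell\ge-\frac{3h}\ell\qquad\text{on }B_{2\ell}.$$

For $\ell\le r\le2\ell$, put $m(r)=|A\cap B_r|$. This is positive by (1). Compare $F$ with $F\setminus B_r$ in the first case and with $F\cup B_r$ in the second. Either way,
$$P(A)\le P(A\setminus B_r)-\frac1h\int_{A\cap B_r}g\ \le\ P(A\setminus B_r)+\frac3\ell\,m(r).$$
By Lemma 1(c), for a.e. $r\in(\ell,2\ell)$,
$$P(A\cap B_r)\le2m'(r)+\frac3\ell\,m(r).$$

Define $\rho(r)>0$ by $\omega\rho(r)^4=2m(r)$. Then $m'/m=4\rho'/\rho$, and $m\le\rho\,P(A\cap B_r)$ by (3). Hence
$$1\le8\rho'+\frac{3\rho}\ell\qquad\text{a.e. on }(\ell,2\ell).$$
Since $\rho$ is nondecreasing, integration gives $\ell\le11\rho(2\ell)$. Therefore
$$|\theta^F_{2\ell}(p)-\chi_F(p)|=\frac{m(2\ell)}{\omega(2\ell)^4}=\frac12\Big(\frac{\rho(2\ell)}{2\ell}\Big)^4\ge\frac1{2\cdot22^4}=\frac2M ,$$
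which is (5). ∎

## 5. Proof of the theorem

By Section 3, discrete flows exist. Each of them stays in $K_R$ and has nonincreasing perimeter. Put $C=10^6P(E)$.

**The discrete estimate.** Let $k\ge1$ and $0<\ell\le\sqrt h$. Split $E_k\triangle E_{k+1}$ according to whether $|d_{E_k}|<\ell$. Since $E_k$ is a step from $E_{k-1}$, Proposition 3 and (4) give
$$|E_k\triangle E_{k+1}|\le M\ell P(E)+\frac h\ell\big(P(E_k)-P(E_{k+1})\big).$$
For $1\le i<j$, take $\ell=\sqrt{h/(j-i)}$ and sum over $i\le k<j$. The result is
$$|E_i\triangle E_j|\le(M+1)P(E)\sqrt{(j-i)h}.$$
Thus
$$|E_h(t)\triangle E_h(s)|\le C\sqrt{|t-s|+h}\qquad\text{for all } s,t\ge h. \tag{6}$$

**The limit.** All the sets lie in $K_R$. By compactness and a diagonal argument, there is a subsequence $h_n$ such that $E_{h_n}(s)$ converges in $L^1(\mathbb H)$ for every rational $s>0$. For any $t>0$ and rational $s>0$, (6) gives
$$\limsup_{n,n'\to\infty}|E_{h_n}(t)\triangle E_{h_{n'}}(t)|\le2C\sqrt{|t-s|}.$$
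Letting $s\to t$ shows that $E_{h_n}(t)$ is Cauchy in $L^1$. Its limit $E(t)$ lies in $K_R$, and $P(E(t))\le P(E)$ by lower semicontinuity. Passing to the limit in (6) gives (2). At $t=0$ the sequence is constantly equal to $E$.

**The initial time.** Suppose $|\partial E|=0$. By (4) with $a=\sqrt h$,
$$|E\triangle E_h(h)|\le\big|\{|d_E|<\sqrt h\}\big|+\sqrt h\,P(E).$$
The bounded sets $\{|d_E|<\sqrt h\}$ decrease to $\partial E$ as $h\downarrow0$, so the right side tends to $0$. For $t\ge h$, (6) with $s=h$ gives
$$|E\triangle E_h(t)|\le|E\triangle E_h(h)|+C\sqrt t .$$
Hence $|E\triangle E(t)|\le C\sqrt t$ for all $t>0$. ∎

## 6. Agreement with the conventions of [5]

In [5] one selects the largest step, represented by a closed set, or the smallest step, represented by an open set. Both choices give discrete flows in our sense.

*Extremal steps exist.* Lemma 1(a), applied to $F$ and $G^c$, gives
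$$P(F\cap G)+P(F\cup G)\le P(F)+P(G).$$
So the family of $h$-steps from $E$ is closed under finite unions and intersections. It is compact in $L^1$ by Sections 2 and 3. A step of maximal volume therefore exists and contains all the others. Likewise, a step of minimal volume is contained in all the others.

*The representative does not matter.* Letting $\ell\to0$ in Proposition 3 shows that every step $F$ has $|\partial F|=0$. So its interior and its closure agree with $F$ almost everywhere. An open ball that meets $F$ meets it in positive measure, and the same is true of $F^c$. Hence $F$, its interior and its closure have the same signed distance, and they define the same next step.
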